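\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{exmp}[defn]{Example}
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\SF}{\mathrm{SF}}
\newcommand{\LSF}{\widetilde{\mathrm{SF}}}
\newcommand{\D}{\mathbb{D}}

\title{Loose embeddings of Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{quote}
{\bf Abstract.} A homotopy class of embeddings of one Riemann surface into
another is called loose if each point of the target is avoided by some
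conformal embedding in the class. Kahn, Pilgrim and Thurston showed that
looseness forces the lifted stretch factor of the class to be less than one. We
settle the converse problem: the class is loose as soon as its lifted stretch
factor is less than an absolute constant, whatever the topology and the moduli
of the surfaces may be. We also show that a lifted stretch factor less than one
agrees, up to an absolute factor, with the infimum of a M\"{o}bius invariant
Dirichlet integral.
\end{quote}

\section{Introduction}
\label{sec:introduction}

Let $f$ be a topological embedding of a compact bordered Riemann surface $R$
into a Riemann surface $S$. It is an old problem to decide whether the homotopy
class $[f]$ contains a conformal embedding. In 1975 Ioffe \cite{Ioffe} described
the quasiconformal embeddings of least dilatation in $[f]$. Fortier Bourque
\cite{Bourque} later proved that the conformal embeddings in $[f]$ form a
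connected set. Kahn-Pilgrim-Thurston \cite{KPT} found a numerical criterion in
terms of the {\em stretch factor}
$$
\SF[f]=\sup_{\alpha}\frac{\Ext_{S}(f(\alpha))}{\Ext_{R}(\alpha)},
$$
where $\alpha$ runs over the homotopically nontrivial simple multicurves on $R$
and $\Ext$ denotes extremal length. The class $[f]$ contains a conformal
embedding exactly when $\SF[f]\leqq 1$. Masumoto-Shiba \cite{MS} let $S$ vary,
and studied the set $\mathfrak{M}(R)$ of marked closed Riemann surfaces of the
same genus that admit such an embedding. This set is cut out of the
Teichm\"{u}ller space by extremal length inequalities, and its exterior is swept
out by Teichm\"{u}ller geodesic rays, which they call Ioffe rays.

If $\SF[f]\geqq 1$, then $\SF[f]$ is the least dilatation in $[f]$. Stretch
factors less than one have no such interpretation, and they may increase on
passing to a cover. For a finite cover $X\to S$ let $f_{X}:R_{X}\to X$ be the
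pull-back of $f$. The {\em lifted stretch factor\/} is
$$
\LSF[f]=\sup_{X}\SF[f_{X}].
$$
By \cite[Theorem~3]{KPT} it is less than one if and only if $\SF[f]$ is.

The final section of \cite{KPT} is devoted to what remains unknown in this
range. It asks for a description of $\LSF[f]$ as an infimum, and suggests
looking for an energy of ``smeared'' maps, whose values are probability measures
on $S$. As a model for such upper bounds it introduces the following notion. The
class $[f]$ is (conformally) {\em loose\/} if for each $y\in S$ it contains a
conformal embedding whose image stays away from $y$. If $n$ embeddings suffice
for all $y$, then $\LSF[f]\leqq 1-1/n$. The converse problem is left open there:
when $S$ has no punctures, does a sufficiently small stretch factor force
looseness?

We answer this question. Throughout the paper $R$ has finitely many components,
each compact and bordered. The target $S$ is a compact connected Riemann
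surface, closed or bordered, whose interior $S^{\circ}$ is a quotient
$\D/\Gamma$ of the unit disk. The embedding $f:R\to S^{\circ}$ is
sense-preserving and {\em essential}, that is, it is null-homotopic on no
component of $R$. (For a torus the question is trivial, because of the
translations.)

\begin{thm}
\label{thm:main:loose}
There is an absolute constant $\varepsilon_{0}>0$ such that $[f]$ is loose
whenever $\LSF[f]<\varepsilon_{0}$.
\end{thm}

Thus the constant depends neither on the genera nor on the numbers of border
components nor on the conformal structures. The theorem rests on a description
of $\LSF[f]$ by an energy. For a Lipschitz map $h:R\to S^{\circ}$ let
$\tilde{h}:\tilde{R}\to\D$ be its pull-back to the universal cover of
$S^{\circ}$, and set
$$
E(h)=\sup_{\phi\in\Aut(\D)}\frac{1}{\pi}
\iint_{\tilde{R}}\|d(\phi\circ\tilde{h})\|^{2}\,dx\,dy,
$$
where $\|\cdot\|$ is the operator norm for the euclidean metric on $\D$. If $h$
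is a conformal embedding, then $E(h)$ is the largest proportion of the area of
$\D$ occupied by $\phi(\tilde{h}(\tilde{R}))$.

\begin{thm}
\label{thm:main:energy}
There is an absolute constant $C$ such that if\/ $\LSF[f]<1$, then
$$
\frac{1}{3}\,\LSF[f]\leqq\inf_{h}E(h)\leqq C\,\LSF[f],
$$
where $h$ runs over the Lipschitz maps homotopic to $f$. The same holds if $h$
runs over the Lipschitz embeddings only.
\end{thm}

As we shall see in \S\ref{sec:preliminaries}, $E(h)$ is the largest density of
the energy of $h$ after each value of $h$ has been smeared into a probability
measure. Theorem~\ref{thm:main:energy} therefore solves the problem on smeared
maps up to an absolute factor. We do not obtain an energy whose minimum is
exactly $\LSF[f]$. For maps between elastic graphs an exact formula is due to
D.~Thurston \cite{Thurston}.

The next theorem tells how far $\LSF$ can be replaced with $\SF$.

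\begin{thm}
\label{thm:main:unlifted}
\begin{itemize}
\item[{\rm(i)}] For each $S$ there is $\varepsilon(S)>0$, independent of $R$ and
$f$, such that $[f]$ is loose whenever $\SF[f]<\varepsilon(S)$.
\item[{\rm(ii)}] There are absolute constants $r_{0}$ and $C$ such that if $S$
is closed, has injectivity radius at least $r_{0}$ and $\SF[f]<1$, then
$\LSF[f]\leqq C\,\SF[f]$.
\item[{\rm(iii)}] For each $\varepsilon>0$ there is an inclusion $f$ of one pair
of pants into another such that $\SF[f]<\varepsilon$ while $[f]$ is not loose.
\end{itemize}
\end{thm}

The starting point of the proofs is taken from \cite[Theorem~1.6 and \S9]{MS}.
There the distance from a surface outside $\mathfrak{M}(R)$ to this set is
realized by a uniform stretching along a quadratic differential. We use such
rays from the inside. If the stretch factor is small, then $S$ can be stretched
a long way along {\em any\/} quadratic differential $q$ before it ceases to
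contain $R$. Undoing the stretching, we get a map of $R$ which hardly moves in
one of the two directions of $q$ (\S\ref{sec:rays}). In \S\ref{sec:size} we use
a lemma of Bang to construct differentials $q$ of prescribed size, and in
\S\ref{sec:trees} we merge the two directions. A minimax argument combined with
Colin de Verdi\`{e}re's version of Tutte's theorem then gives a single embedding
whose energy is small everywhere (\S\ref{sec:energy}). In the last section we
show that such an embedding leaves room for a puncture at any given point.

\section{Preliminaries}
\label{sec:preliminaries}

The letters $C$ and $c$ stand for positive absolute constants, which may change
from line to line. A conformal embedding of a bordered surface means an
injective holomorphic map of its interior.

We give $\D$ the metric $ds=2|dz|/(1-|z|^{2})$, with distance $d$, area element
$dA$ and disks $B(z,r)$. Set
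$$
k(z,w)=\frac{1}{\cosh(d(z,w)/2)}=
\frac{\sqrt{(1-|z|^{2})(1-|w|^{2})}}{|1-z\bar{w}|}.
$$
Moving one variable by a distance $t$ changes $k$ by a factor of at most
$e^{t/2}$. For a quadratic differential $q$ put
$\langle q\rangle=(1-|z|^{2})^{2}|q(z)|/4$, so that its $L^{1}$-norm is
$\|q\|=\int\langle q\rangle\,dA$.

Let the measures $\mu$ and $\nu$ on $\D$ be invariant under a torsion-free
Fuchsian group $\Gamma'$, and let $F(z,w)\geqq 0$ be invariant under its diagonal
action. Unfolding gives
\begin{equation}
\label{eq:unfolding}
\int_{\D/\Gamma'}\biggl(\int_{\D}F\,d\mu(w)\biggr)d\nu(z)=
\int_{\D/\Gamma'}\biggl(\int_{\D}F\,d\nu(z)\biggr)d\mu(w).
\end{equation}

For a multicurve $\alpha$ on a Riemann surface $Y$ of finite topological type,
$\Ext_{Y}(\alpha)$ is the supremum of
$L_{\sigma}(\alpha)^{2}/\mathrm{area}(\sigma)$ over conformal metrics $\sigma$.
Here $L_{\sigma}(\alpha)$ is the infimum of the total length in the homotopy
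class. If $\alpha$ is simple and $\Ext_{Y}(\alpha)>0$, then there is an
integrable holomorphic quadratic differential $q$, the {\em Jenkins-Strebel
differential\/} of $\alpha$, with
\begin{equation}
\label{eq:Jenkins-Strebel}
\Ext_{Y}(\alpha)=\|q\|=L_{\sqrt{|q|}}(\alpha).
\end{equation}
A stretching of dilatation $K$ along its horizontal trajectories multiplies
$\Ext_{Y}(\alpha)$ by $K$; see \cite[\S21]{Strebel}.

\begin{prop}[Kahn-Pilgrim-Thurston \mbox{\cite[Theorem~1]{KPT}}]
\label{prop:KPT}
Let $f:R\to Y$ be a sense-preserving topological embedding into a Riemann
surface of finite topological type, and suppose that no component of $f(R)$
lies in a disk or a once-punctured disk. Then $f$ is homotopic to a conformal
embedding if and only if\/ $\SF[f]\leqq 1$.
\end{prop}

Postcomposition with a $K$-quasiconformal embedding, or precomposition with a
$K$-quasiconformal homeomorphism, multiplies $\SF$ and $\LSF$ by at most $K$.
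By attaching thin collars we can find, for each $K>1$, a compact bordered
surface $R^{+}$ containing $R$ in its interior and an embedding
$f^{+}:R^{+}\to S^{\circ}$ such that $f^{+}|_{R}$ is homotopic to $f$ and
$\SF[f^{+}_{X}]\leqq K\,\SF[f_{X}]$ for all finite covers $X$. We call $f^{+}$
an {\em enlargement\/} of $f$.

\begin{defn}[energy measure]
Let $h:R\to S^{\circ}$ be Lipschitz. Let $\|dh\|$ be its pointwise Lipschitz
constant with respect to a conformal metric on $R$ and the metric $ds$. The
product of $\|dh\|^{2}$ and the area element of $R$ does not depend on the
conformal metric. We push this measure forward to $S^{\circ}$, lift it to $\D$,
and call the result the {\em energy measure\/} $\nu_{h}$ of $h$.
\end{defn}

Since $|dw|^{2}=k(0,w)^{4}ds^{2}/4$, we have
\begin{equation}
\label{eq:energy}
E(h)=\sup_{z\in\D}\frac{1}{4\pi}\int_{\D}k(z,w)^{4}\,d\nu_{h}(w).
\end{equation}
Note that $k(\,\cdot\,,w)^{4}dA/4\pi$ is a probability measure for each $w$.
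This is the smearing mentioned in the introduction.

The next lemma adapts the area estimate used in \cite{KPT} to maps that need not
be conformal.

\begin{lem}
\label{lem:length-area}
Let $h:R\to S^{\circ}$ be Lipschitz. Let $h_{Y}$ be either the pull-back of $h$
to a finite cover $Y$ of $S^{\circ}$, or $h$ regarded as a map into
$Y=S^{\circ}\setminus\{y\}$, where $y\not\in h(R)$. Suppose that $h_{Y}$ is
homotopic to an embedding and that
$\int_{Y}\langle q\rangle\,d\nu_{h}\leqq M\|q\|$ for all integrable holomorphic
quadratic differentials $q$ on $Y$. Then $\SF[h_{Y}]\leqq M$.
\end{lem}

\begin{proof}
Let $\alpha$ be a simple multicurve on the domain of $h_{Y}$ whose image has
positive extremal length, and let $q$ be the Jenkins-Strebel differential of the
image. Consider the conformal metric
$\sigma=\langle q\rangle^{1/2}(h_{Y})\,\|dh_{Y}\|$ on the domain. We have
$L_{\sigma}(\alpha)\geqq\|q\|$ by~\eqref{eq:Jenkins-Strebel}, and the area of
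$\sigma$ is at most $M\|q\|$. Hence
$\Ext(\alpha)\geqq\|q\|/M=\Ext_{Y}(h_{Y}(\alpha))/M$.
\end{proof}

\begin{prop}
\label{prop:lower}
If a Lipschitz map $h$ is homotopic to $f$, then $\LSF[f]\leqq 3E(h)$.
\end{prop}

\begin{proof}
Every holomorphic quadratic differential $q$ on $\D$ satisfies
$$
\langle q\rangle(z)\leqq\frac{3}{4\pi}\int_{\D}k(z,w)^{4}\langle q\rangle(w)\,dA(w).
$$
Indeed, by invariance we may take $z=0$. The inequality then reads
$|q(0)|\leqq(3/\pi)\iint(1-|w|^{2})^{2}|q(w)|\,dx\,dy$, which holds since $|q|$
is subharmonic. If $q$ is defined on a finite cover $Y$,
then~\eqref{eq:unfolding} and~\eqref{eq:energy} give
$\int_{Y}\langle q\rangle\,d\nu_{h}\leqq 3E(h)\|q\|$. Now apply
Lemma~\ref{lem:length-area}.
\end{proof}

We end this section by reducing bordered targets to closed ones.

\begin{lem}
\label{lem:closed_target}
Let $S$ be bordered and let $K>1$. There are a closed Riemann surface $Y$ and a
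holomorphic covering $p:S^{\circ}\to Y$, depending only on $S$ and $K$, with the
following properties.
\begin{itemize}
\item[{\rm(i)}] For each $f$ the map $p\circ f$ is homotopic to an essential
embedding $f'$ with $\SF[f']\leqq K\,\SF[f]$ and $\LSF[f']\leqq K\,\LSF[f]$.
\item[{\rm(ii)}] Each embedding $h'$ homotopic to $f'$ lifts to an embedding $h$
homotopic to $f$. If $h'$ is conformal, then so is $h$. If $h'$ is Lipschitz,
then $E(h)\leqq E(h')$.
\end{itemize}
\end{lem}

\begin{proof}
The group $\Gamma$ is contained in a torsion-free cocompact Fuchsian group
$\Gamma_{0}$. To see this, double the convex core of $S^{\circ}$, or, if $S$ is
an annulus, take a closed surface with a simple closed geodesic of the right
length.

Shrinking collars, we get a $K$-quasiconformal embedding $\Psi:S\to S^{\circ}$
homotopic to the identity. By Scott's theorem \cite{Scott} there is a subgroup
$\Gamma_{1}\supset\Gamma$ of finite index in $\Gamma_{0}$ such that the covering
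$p:S^{\circ}\to Y=\D/\Gamma_{1}$ is injective on the compact set $\Psi(S)$. Then
$f'=p\circ\Psi\circ f$ satisfies~(i). Assertion~(ii) follows by lifting the
homotopy and observing that $\nu_{h}\leqq\nu_{h'}$.
\end{proof}

\section{Teichm\"{u}ller rays inside the set of continuations}
\label{sec:rays}

We first record how far the target can be deformed while it still contains $R$.

\begin{prop}
\label{prop:inradius}
Let $K\geqq 1$. Then $K\,\SF[f]\leqq 1$ if and only if $\Phi\circ f$ is homotopic
to a conformal embedding for every $K$-quasiconformal homeomorphism $\Phi$ of
$S$ onto a Riemann surface.
\end{prop}

\begin{proof}
We have $\SF[\Phi\circ f]\leqq K\,\SF[f]$. Taking for $\Phi$ the stretchings
along the Jenkins-Strebel differentials of the multicurves $f(\alpha)$, we see
that the supremum of $\SF[\Phi\circ f]$ equals $K\,\SF[f]$. The assertion now
follows from Proposition~\ref{prop:KPT}.
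\end{proof}

\begin{rem}
In the setting of \cite{MS} this says that
$\SF[f]=\exp(-2d_{T}(S,\partial\mathfrak{M}(R)))$ for $S\in\mathfrak{M}(R)$,
where $d_{T}$ is the Teichm\"{u}ller distance. It is the inner counterpart of
the description given there of the outer neighborhoods of $\mathfrak{M}(R)$,
and a quantitative form of part of \cite[Theorem~2]{KPT}.
\end{rem}

\begin{cor}
\label{cor:two_maps}
Let $X$ be closed, let $f:R\to X$ be an essential embedding with
$\SF[f]\leqq 1$, and let $q$ be a nonzero holomorphic quadratic differential on
$X$. Then there are maps $G_{1},G_{2}:R^{\circ}\to X$ homotopic to $f$ and
holomorphic quadratic differentials $\varphi_{1},\varphi_{2}$ on $R^{\circ}$
such that $\|\varphi_{i}\|\leqq\SF[f]\,\|q\|$ and
$$
\int_{G_{1}(a)}|\re\sqrt{q}|\leqq\int_{a}\sqrt{|\varphi_{1}|},\qquad
\int_{G_{2}(a)}|\im\sqrt{q}|\leqq\int_{a}\sqrt{|\varphi_{2}|}
$$
for all analytic arcs $a$ in $R^{\circ}$.
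\end{cor}

\begin{proof}
Set $K=1/\SF[f]$. Let $\Phi:X\to X'$ be the Teichm\"{u}ller map given by
$$
\zeta'=K^{1/2}\re\zeta+iK^{-1/2}\im\zeta
$$
in natural parameters of $q$ and of the terminal differential $q'$. Then
$\|q'\|=\|q\|$. By Proposition~\ref{prop:inradius} there is a conformal embedding
$g$ homotopic to $\Phi\circ f$. Since $|\re d\zeta|\leqq K^{-1/2}|d\zeta'|$, we
may take $G_{1}=\Phi^{-1}\circ g$ and $\varphi_{1}=g^{*}q'/K$. The same
construction for $-q$ gives $G_{2}$ and $\varphi_{2}$.
\end{proof}

\section{Quadratic differentials of prescribed size}
\label{sec:size}

In this section $X=\D/\Gamma_{X}$ is a closed Riemann surface. We write $C_{X}$
and $c_{X}$ for positive constants that depend only on $X$ and {\em are absolute
if the injectivity radius of $X$ is at least $r_{0}$}. The absolute constant
$r_{0}\geqq 1$ is fixed in the proof of Lemma~\ref{lem:Bang}.

\begin{defn}[weight]
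A {\em weight\/} on $X$ is a function of the form
$$
m(z)=\int_{\D}k(z,w)^{3}\,d\omega(w),
$$
where $\omega$ is the lift to $\D$ of a nonzero finite sum of positive point
masses on $X$. We denote by $d_{m}$ the distance on $\D$ induced by the metric
$m\,ds^{2}$.
\end{defn}

\begin{lem}
\label{lem:weight}
A weight $m$ is smooth and has the following properties.
\begin{itemize}
\item[{\rm(i)}] $\int_{X}m\,dA=8\pi\,\omega(X)$, and
$m(z)\leqq e^{3d(z,w)/2}m(w)$ for $z,w\in\D$.
\item[{\rm(ii)}] The metric $m\,ds^{2}$ has negative curvature.
\item[{\rm(iii)}] $\int_{\D}k(z,w)^{4}m(w)\,dA(w)\leqq Cm(z)$ for $z\in\D$.
\end{itemize}
\end{lem}

\begin{proof}
We have $k(z,0)^{3}ds^{2}=4(1-|z|^{2})^{-1/2}|dz|^{2}$. This metric has area
$8\pi$, and each covariant derivative of $k^{3}$ is bounded by a constant
multiple of $k^{3}$. Smoothness and~(i) follow. The density of this metric has a
strictly subharmonic logarithm. That property is invariant under $\Aut(\D)$ and
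passes to sums, which gives~(ii).

For~(iii) it is enough to treat the single term $k(\,\cdot\,,0)^{3}$. The
inequality is then the standard estimate
$$
\iint_{\D}\frac{(1-|w|^{2})^{3/2}}{|1-z\bar{w}|^{4}}\,dx\,dy\leqq
\frac{C}{(1-|z|^{2})^{1/2}};
$$
see \cite[Theorem~1.7]{HKZ}.
\end{proof}

Choose a maximal set of points of $X$ at mutual distances at least $1$. Let
$z_{1},\ldots,z_{n}\in\D$ be lifts of these points, and let $P$ be the union of
their orbits. The closed disks $\bar{B}(p,1)$, $p\in P$, cover $\D$, and each
disk of radius $3$ contains at most $C_{X}$ points of $P$. The choice of signs
in the next proof is the device of Bang \cite{Bang}.

\begin{lem}
\label{lem:Bang}
For each weight $m$ there is a holomorphic quadratic differential $q$ on $X$
such that $\langle q\rangle\leqq C_{X}m$ on $\D$ and
$\langle q\rangle\geqq c_{X}m$ on $P$.
\end{lem}

\begin{proof}
Consider the Poincar\'{e} series
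$$
H(z,w)=\sum_{\gamma\in\Gamma_{X}}\frac{\gamma'(z)^{2}}{(1-\gamma(z)\bar{w})^{4}},
\qquad
\eta(z,w)=(1-|z|^{2})^{2}(1-|w|^{2})^{2}H(z,w).
$$
For fixed $w$, $H(z,w)\,dz^{2}$ is a holomorphic quadratic differential on $X$.
We have $\eta(w,z)=\overline{\eta(z,w)}$, and the terms of the series for $\eta$
have moduli $k(\gamma(z),w)^{4}$.

Up to a positive factor, $H$ is the reproducing kernel of the space of
holomorphic quadratic differentials on $X$ (see \cite[Chapter~III]{KraBook}).
These have no common zero, so $\eta(z,z)\geqq c_{X}$. To see that this constant
is eventually absolute, note that the identity contributes $1$ to $\eta(z,z)$.
If the injectivity radius is at least $r_{0}$, then the other terms contribute
at most $C\int_{d(z,w)\geqq 2r_{0}-1}k(z,w)^{4}\,dA(w)$ in modulus. We fix
$r_{0}$ so large that this is at most $1/2$.

Write $m_{j}=m(z_{j})$. Choose $\epsilon_{1},\ldots,\epsilon_{n}$ on the unit
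circle so as to maximize the real number
$\sum_{j,l}\bar{\epsilon}_{j}\epsilon_{l}m_{j}m_{l}\eta(z_{j},z_{l})$. Varying
$\epsilon_{j}$ alone, we see that
$\bar{\epsilon}_{j}\sum_{l\neq j}\epsilon_{l}m_{l}\eta(z_{j},z_{l})\geqq 0$.
Hence
$$
q(z)=4\sum_{l}\epsilon_{l}m_{l}(1-|z_{l}|^{2})^{2}H(z,z_{l})
$$
satisfies $\langle q\rangle(z_{j})\geqq m_{j}\eta(z_{j},z_{j})\geqq c_{X}m_{j}$.
On the other hand, Lemma~\ref{lem:weight}~(i) and~(iii) give
$$
\langle q\rangle(z)\leqq\sum_{p\in P}k(z,p)^{4}m(p)\leqq
C_{X}\int_{\D}k(z,w)^{4}m(w)\,dA(w)\leqq C_{X}m(z).
\qedhere
$$
\end{proof}

Let $d_{q}$ be the distance on $\D$ induced by $\sqrt{|q|}$. Because of the
zeros of $q$, the identity map is not Lipschitz from $d_{q}$ to $d_{m}$, but a
modification of it is.

\begin{prop}
\label{prop:prescribed_size}
For each weight $m$ there are a nonzero holomorphic quadratic differential $q$
on $X$ and a $\Gamma_{X}$-equivariant map $\Pi:\D\to\D$ such that
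$$
\|q\|\leqq C_{X}\int_{X}m\,dA,\qquad
d_{m}(\Pi(z),\Pi(z'))\leqq C_{X}d_{q}(z,z')\quad(z,z'\in\D).
$$
\end{prop}

\begin{proof}
Take $q$ as in Lemma~\ref{lem:Bang}. The first inequality is clear. We claim
that for $p\in P$ every path from $\bar{B}(p,1)$ to the complement of $B(p,2)$
has $q$-length at least $\ell_{p}:=c_{X}\sqrt{m(p)}$.

Move $p$ to $0$ by an automorphism of $\D$ and divide $q$ by $m(p)$. By
Lemmas~\ref{lem:weight}~(i) and~\ref{lem:Bang} the resulting function $Q$
satisfies $|Q(0)|\geqq c_{X}$ and
$\langle Q\rangle(z)\leqq C_{X}e^{3d(0,z)/2}$. The holomorphic functions subject
to these two bounds form a compact family not containing zero. Each member has
no zeros on some closed concentric annulus in $B(0,2)\setminus\bar{B}(0,1)$. The
length needed to cross that annulus is bounded below for all nearby members.
The claim follows by compactness.

Set $\chi_{p}(z)=\max\{0,1-d_{q}(z,\bar{B}(p,1))/\ell_{p}\}$. This function
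equals $1$ on $\bar{B}(p,1)$ and vanishes outside $B(p,2)$. In the hyperboloid
model of $\D$ let $\Pi(z)$ be the point on the ray through
$\sum_{p\in P}\chi_{p}(z)\,p$. Then $\Pi$ is equivariant and
$d(z,\Pi(z))\leqq 2$.

For $z'$ near $z$ only the points $p\in B(z,3)$ contribute, and the largest
coefficient is $1$. Therefore
$$
d(\Pi(z),\Pi(z'))\leqq C_{X}\sum_{p}|\chi_{p}(z)-\chi_{p}(z')|\leqq
C_{X}\frac{d_{q}(z,z')}{\sqrt{m(z)}}.
$$
By Lemma~\ref{lem:weight}~(i) the second inequality of the proposition holds
locally. It then holds globally, since $d_{q}$ is a length metric.
\end{proof}

\section{Products of dual trees}
\label{sec:trees}

Let $q$ be a nonzero holomorphic quadratic differential on a closed surface
$X=\D/\Gamma_{X}$. Define pseudodistances $d_{1}$ and $d_{2}$ on $\D$ as the
infima of $\int|\re\sqrt{q}|$ and $\int|\im\sqrt{q}|$ over connecting paths. We
use the following standard facts (see \cite[\S24]{Strebel} and \cite{Wolf}).

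The metric quotients $T_{i}$ of $(\D,d_{i})$ are real trees, on which
$\Gamma_{X}$ acts by isometries. Any two points of $\D$ are joined by a unique
$q$-geodesic, which realizes both infima. Thus the projection
$u_{i}:\D\to T_{i}$ maps it monotonically onto a segment. It follows that the
preimage under $u_{i}$ of a connected set is connected, and that
$d_{q}\leqq d_{1}+d_{2}$. In particular, $(u_{1},u_{2})$ is injective.

The image of $(u_{1},u_{2})$ is the core of $T_{1}\times T_{2}$ in the sense of
Guirardel \cite{Guirardel}, who retracted the product onto its core. We need a
Lipschitz bound for such a retraction, and so give a direct construction.

\begin{prop}
\label{prop:retraction}
There is a $\Gamma_{X}$-equivariant map $r:T_{1}\times T_{2}\to\D$ such that
$$
d_{q}(r(a,b),r(a',b'))\leqq 8\max\{d_{1}(a,a'),d_{2}(b,b')\}.
$$
\end{prop}

\begin{proof}
Fix $(a,b)$. The function $\max\{d_{1}(u_{1}(z),a),d_{2}(u_{2}(z),b)\}$ is
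continuous and proper on $\D$. Let $t$ be its minimum, attained at $z_{0}$, say.
If $t=0$, we set $r(a,b)=z_{0}$, $a^{*}=a$ and $b^{*}=b$.

Suppose that $t>0$, and let $N_{1}\subset T_{1}$ and $N_{2}\subset T_{2}$ be the
open balls of radius $t$ about $a$ and $b$. The set
$U_{1}=u_{1}(u_{2}^{-1}(N_{2}))$ is connected and does not meet $N_{1}$. As
$T_{1}$ is a tree, there is a point $a^{*}$ at distance $t$ from $a$ through
which every path from $\bar{N}_{1}$ to $\bar{U}_{1}$ passes. Define $U_{2}$ and
$b^{*}$ symmetrically.

We claim that some $z\in\D$ satisfies $u_{1}(z)=a^{*}$ and $u_{2}(z)=b^{*}$.
Along the geodesic from $z_{0}$ to a point of $u_{2}^{-1}(b)$, the map $u_{2}$
stays in $\bar{N}_{2}$ while $u_{1}$ runs from $\bar{N}_{1}$ to $U_{1}$. Hence
there is a point $z_{1}$ with $u_{1}(z_{1})=a^{*}$ and
$u_{2}(z_{1})\in\bar{N}_{2}$. On the geodesic from $z_{1}$ to a point of
$u_{1}^{-1}(a)$, let $z_{2}$ be the last point where $u_{1}=a^{*}$. Beyond
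$z_{2}$ the geodesic lies in $u_{1}^{-1}(N_{1})$, so that
$u_{2}(z_{2})\in\bar{U}_{2}$. Thus $u_{2}$ takes the value $b^{*}$ between
$z_{1}$ and $z_{2}$, where $u_{1}=a^{*}$. This proves the claim. The point $z$
is unique, and we call it $r(a,b)$. The construction is equivariant.

Let $\delta=\max\{d_{1}(a,a'),d_{2}(b,b')\}$, and mark with a prime the objects
attached to $(a',b')$. Clearly $|t-t'|\leqq\delta$. If $t'\leqq\delta$, then
$d_{1}(a^{*},a'^{*})\leqq t+\delta+t'\leqq 4\delta$.

If $t'>\delta$, then $t>0$ and $b\in N_{2}\cap N'_{2}$. Hence a point
$x\in u_{1}(u_{2}^{-1}(b))$ belongs to both $U_{1}$ and $U'_{1}$. The points
$a^{*}$ and $a'^{*}$ are obtained by moving $a$ and $a'$ toward $x$ by the
distances $t$ and $t'$. In a tree this gives
$d_{1}(a^{*},a'^{*})\leqq\delta+|t-t'|\leqq 2\delta$.

Likewise $d_{2}(b^{*},b'^{*})\leqq 4\delta$ in either case, and the proposition
follows from $d_{q}\leqq d_{1}+d_{2}$.
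\end{proof}

\section{Embeddings of small energy}
\label{sec:energy}

This section is devoted to the following proposition, from which
Theorem~\ref{thm:main:energy} will follow.

\begin{prop}
\label{prop:small_energy}
Let $S$ be closed, and let $X\to S$ be a finite cover with $\SF[f_{X}]<1$. Then
$f$ is homotopic to a sense-preserving Lipschitz embedding $h$ with
$E(h)\leqq C_{X}\,\SF[f_{X}]$.
\end{prop}

To obtain an embedding rather than a mere map, we discretize and use the
following extension of Tutte's theorem.

\begin{prop}[Colin de Verdi\`{e}re \cite{CdV}]
\label{prop:CdV}
Let a closed surface carry a Riemannian metric of negative curvature and a
simplicial triangulation with positive numbers $c_{e}$ attached to the edges.
Among the maps $h$ of the $1$-skeleton homotopic to the inclusion, exactly one
minimizes $\sum_{e}c_{e}\int_{0}^{1}|\dot{h}_{e}|^{2}\,dt$. It traces each edge
at constant speed, and its image is the $1$-skeleton of a geodesic triangulation
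isotopic to the given one.
\end{prop}

Here $h_{e}:[0,1]\to S$ denotes the restriction of $h$ to the edge $e$. The
energy is convex along geodesic homotopies, so its critical points are
minimizers. In particular, the lift of the minimizer to a finite cover is the
minimizer there.

We now set up the discretization. Take an enlargement $f^{+}:R^{+}\to S$ such
that $\lambda:=\SF[f^{+}_{X}]$ satisfies $\lambda<1$ and
$\lambda\leqq 2\,\SF[f_{X}]$. By Gunning-Narasimhan \cite{GN} the interior of
$R^{+}$ admits a holomorphic immersion into $\mathbb{C}$. Pull back the tiling
of $\mathbb{C}$ by equilateral triangles of side $\delta$, and let $\mathcal{K}$
be the union of the closed triangles meeting $R$.

For small $\delta$ this is a finite simplicial complex, and each of its points
is the center of an embedded euclidean disk of radius $2\delta$ in $R^{+}$. If
$\varphi$ is a holomorphic quadratic differential on the interior of $R^{+}$,
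then the mean value inequality bounds $(\int_{e}\sqrt{|\varphi|})^{2}$ by $C$
times the integral of $|\varphi|$ over the disk of radius $\delta$ about the
midpoint of $e$. These disks have bounded overlap, and so
\begin{equation}
\label{eq:edges}
\sum_{e\subset\mathcal{K}}\biggl(\int_{e}\sqrt{|\varphi|}\biggr)^{2}\leqq
C\|\varphi\|.
\end{equation}
The same inequality holds on every finite cover.

We identify $\mathcal{K}$ with $f^{+}(\mathcal{K})$ and extend it, without
subdividing it, to a simplicial triangulation of $S$. Put $c_{e}=1$ on the edges
of $\mathcal{K}$ and $c_{e}=\theta$ on the others, where $\theta>0$.

Choose $y_{1},\ldots,y_{n}\in S$ so that every point of $S$ is within distance
$1$ of one of them. Let $m_{j}$ be the weight defined by the unit mass at
$y_{j}$. For a map $h$ of the $1$-skeleton homotopic to the inclusion set
$$
\mathcal{E}_{j}(h)=\sum_{e}c_{e}\int_{0}^{1}m_{j}(h_{e})\,|\dot{h}_{e}|^{2}\,dt,
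$$
where the speed is measured with $ds$. Let $\Delta$ be the simplex of
probability vectors $w=(w_{1},\ldots,w_{n})$. For $w\in\Delta$ put
$$
m_{w}=\sum_{j}w_{j}m_{j},\qquad
\Lambda_{\theta}(w)=\min_{h}\sum_{j}w_{j}\mathcal{E}_{j}(h).
$$
By Lemma~\ref{lem:weight}~(ii), Proposition~\ref{prop:CdV} applies to the metric
$m_{w}\,ds^{2}$. We denote the minimizer by $h_{w}$.

\begin{lem}
\label{lem:each_weight}
If $\theta$ is small enough, then $\Lambda_{\theta}(w)\leqq C_{X}\lambda$ for all
$w\in\Delta$.
\end{lem}

\begin{proof}
Fix $w$, and let $N$ be the degree of $X\to S$. The function $m=m_{w}$ is a
weight on $X$ with $\int_{X}m\,dA=8\pi N$. Take $q$ and $\Pi$ from
Proposition~\ref{prop:prescribed_size} and $r$ from
Proposition~\ref{prop:retraction}. Apply Corollary~\ref{cor:two_maps} to
$f^{+}_{X}$ and $q$. Lifting the homotopies, we obtain
$\Gamma_{X}$-equivariant maps $\tilde{G}_{1}$ and $\tilde{G}_{2}$ from the
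preimage $\tilde{\mathcal{K}}$ of $\mathcal{K}$ in $\D$ into $\D$. For each
vertex $v$ of $\tilde{\mathcal{K}}$ put
$$
h(v)=\Pi\bigl(r(u_{1}(\tilde{G}_{1}(v)),u_{2}(\tilde{G}_{2}(v)))\bigr).
$$
For an edge $e$ of $\tilde{\mathcal{K}}$ with endpoints $v$ and $v'$ we then
have
$$
d_{m}(h(v),h(v'))\leqq
C_{X}\max_{i=1,2}\int_{e}\sqrt{|\varphi_{i}|}.
$$
By~\eqref{eq:edges} the sum of the squares of these distances, taken over the
edges modulo $\Gamma_{X}$, is at most
$$
C_{X}(\|\varphi_{1}\|+\|\varphi_{2}\|)\leqq C_{X}\lambda\|q\|\leqq
C_{X}\lambda N.
$$

Keep the remaining vertices fixed, and send every edge to a geodesic for
$d_{m}$. The resulting map is equivariant. Hence it descends to a map of the
$1$-skeleton of $X$ homotopic to the inclusion, whose energy is at most
$C_{X}\lambda N+O(\theta)$. The minimal energy on $X$ is $N\Lambda_{\theta}(w)$,
and therefore $\lim_{\theta\to 0}\Lambda_{\theta}(w)\leqq C_{X}\lambda$.

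The functions $\Lambda_{\theta}$ are upper semicontinuous on the compact set
$\Delta$ and decrease as $\theta$ decreases. After doubling the constant, the
bound thus holds for all $w$ at once when $\theta$ is small.
\end{proof}

We fix such a $\theta$ and drop it from the notation.

\begin{lem}
\label{lem:minimax}
There is $w^{*}\in\Delta$ such that
$\mathcal{E}_{j}(h_{w^{*}})\leqq C_{X}\lambda$ for all $j$.
\end{lem}

\begin{proof}
Let $w^{*}$ maximize $\Lambda$. Fix $j$, let $\mathbf{e}_{j}$ be the $j$-th
vertex of $\Delta$, and put $w(t)=(1-t)w^{*}+t\mathbf{e}_{j}$ for $0<t<1$. Then
$$
\Lambda(w^{*})\geqq\Lambda(w(t))\geqq
(1-t)\Lambda(w^{*})+t\,\mathcal{E}_{j}(h_{w(t)}),
$$
so that $\mathcal{E}_{j}(h_{w(t)})\leqq\Lambda(w^{*})$.

The maps $h_{w(t)}$ have bounded energy, and hence converge uniformly along some
sequence $t\to 0$. By lower semicontinuity the limit is a minimizer for $w^{*}$,
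and by uniqueness it is $h_{w^{*}}$. Lower semicontinuity now gives
$\mathcal{E}_{j}(h_{w^{*}})\leqq\Lambda(w^{*})\leqq C_{X}\lambda$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:small_energy}]
Write $h=h_{w^{*}}$ and $m=m_{w^{*}}$, and lift $h$ to $\D$. Every $z\in\D$ is
within distance $1$ of a lift of some $y_{j}$. Unfolding the sum that defines
$m_{j}$, we deduce from Lemma~\ref{lem:minimax} that
\begin{equation}
\label{eq:local_energy}
\sum_{e\subset\tilde{\mathcal{K}}}\int_{0}^{1}k(z,h_{e})^{3}|\dot{h}_{e}|^{2}\,dt
\leqq C_{X}\lambda\qquad(z\in\D).
\end{equation}

It follows that the arcs $h_{e}$, $e\subset\tilde{\mathcal{K}}$, have hyperbolic
length at most $C_{X}$. Indeed, if $h_{e}$ has length at least an integer $l$,
then some subarc of length $1$ is traced in time at most $1/l$. For $z$ on this
subarc the left side of~\eqref{eq:local_energy} is at least $cl$, while
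$\lambda<1$.

Extend $h$ over each triangle of $\mathcal{K}$ by joining one vertex to the
points of the opposite side by $d_{m}$-geodesics of constant speed. By
Proposition~\ref{prop:CdV} we obtain a sense-preserving embedding of
$\mathcal{K}$ homotopic to $f^{+}$. As $d_{m}$ is convex along pairs of
geodesics, the Lipschitz constant of $h$ on a triangle $\tau$ with respect to
$d_{m}$ is at most $C/\delta$ times the largest $d_{m}$-length of a side of
$h(\tau)$.

The triangle $h(\tau)$ has hyperbolic diameter at most $C_{X}$, because its
boundary does. On it both $m$ and $k(z,\,\cdot\,)$ vary by factors of at most
$C_{X}$. Consequently
$$
\iint_{\tau}k(z,h)^{3}\|dh\|^{2}\,dx\,dy\leqq
C_{X}\sum_{e\subset\partial\tau}\int_{0}^{1}k(z,h_{e})^{3}|\dot{h}_{e}|^{2}\,dt.
$$
Sum over the triangles of $\tilde{\mathcal{K}}$, and
use~\eqref{eq:local_energy},~\eqref{eq:energy} and $k^{4}\leqq k^{3}$. We obtain
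$E(h|_{R})\leqq C_{X}\lambda\leqq C_{X}\,\SF[f_{X}]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main:energy}]
The first inequality is Proposition~\ref{prop:lower}. For the second one,
Lemma~\ref{lem:closed_target}, with $K$ close to $1$, allows us to assume that
$S$ is closed. Since $\Gamma$ is residually finite, $S$ has a finite cover $X$
with injectivity radius at least $r_{0}$. Proposition~\ref{prop:small_energy}
then yields an embedding $h$ with
$E(h)\leqq C\,\SF[f_{X}]\leqq C\,\LSF[f]$.
\end{proof}

\section{Omitting a point}
\label{sec:omitting}

It remains to pass from small energy to looseness. We need the following
consequence of the inequality between the Teichm\"{u}ller and hyperbolic
distances on a Bers fiber (Kra \cite{Kra}). If $y$ and $y'$ are points of a
closed hyperbolic surface at distance at most $1$, then some
$C$-quasiconformal self-map homotopic to the identity takes $y'$ to $y$.

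\begin{prop}
\label{prop:omitting}
There is an absolute constant $\varepsilon_{1}>0$ with the following property.
Let $S$ be closed, and let $h:R\to S$ be an essential sense-preserving Lipschitz
embedding with $E(h)<\varepsilon_{1}$. Then for each $y\in S$ there is a
conformal embedding homotopic to $h$ that omits $y$.
\end{prop}

\begin{proof}
Write $E=E(h)$ and $\nu=\nu_{h}$. By~\eqref{eq:energy} we have
\begin{equation}
\label{eq:unit_scale}
\nu(B(z,3))\leqq CE\qquad(z\in\D).
\end{equation}
Let $B$ be the disk of radius $1$ about a lift of $y$. The Jacobian of $h$ is at
most $\|dh\|^{2}$, so the points of $B$ lying over $h(R)$ have area at most
$CE$. By~\eqref{eq:unit_scale} and the Vitali covering lemma, the points $z\in B$
such that $\nu(B(z,t))>MEt^{2}$ for some $t\leqq 2$ have area at most $C/M$.

Choose the absolute constants $M$ large and $\varepsilon_{1}$ small. Then some
point of $B$ belongs to neither set. Let $y'\in S\setminus h(R)$ be its
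projection, and let $O$ be the preimage of $y'$ in $\D$. Thus
\begin{equation}
\label{eq:all_scales}
\nu(B(o,t))\leqq CEt^{2}\qquad(o\in O,\ 0<t\leqq 2).
\end{equation}

Put $\rho(z)=\min\{1,d(z,O)\}$. If $\rho(w)<1$, then $B(w,\rho(w))$ lies in
$B(o,2\rho(w))$ for some $o\in O$. Hence~\eqref{eq:unit_scale}
and~\eqref{eq:all_scales} give
$$
\nu(B(w,\rho(w)))\leqq CE\rho(w)^{2}\qquad(w\in\D\setminus O).
$$

Now let $q$ be an integrable holomorphic quadratic differential on
$Y=S\setminus\{y'\}$. By the mean value inequality,
$$
\langle q\rangle(z)\leqq\frac{C}{\rho(z)^{2}}
\int_{B(z,\rho(z)/2)}\langle q\rangle\,dA\qquad(z\in\D\setminus O).
$$
If $d(z,w)<\rho(z)/2$, then $d(z,w)<\rho(w)$ and $\rho(z)\geqq 2\rho(w)/3$.
Therefore~\eqref{eq:unfolding} yields
$$
\int_{Y}\langle q\rangle\,d\nu\leqq
C\int_{Y}\langle q\rangle(w)\,\frac{\nu(B(w,\rho(w)))}{\rho(w)^{2}}\,dA(w)\leqq
CE\,\|q\|.
$$
By Lemma~\ref{lem:length-area} the embedding $h:R\to Y$ has stretch factor at
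most $CE$.

Let $\Phi$ be a $C$-quasiconformal self-map of $S$, homotopic to the identity,
with $\Phi(y')=y$. The embedding $\Phi\circ h:R\to S\setminus\{y\}$ has stretch
factor at most $CE$, which is less than one if $\varepsilon_{1}$ is small. Since
it is essential in $S$, Proposition~\ref{prop:KPT} applies. We get a conformal
embedding into $S\setminus\{y\}$ that is homotopic to $h$ in $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main:loose}]
Take an enlargement $f^{+}$ with $\LSF[f^{+}]\leqq 2\,\LSF[f]$. Suppose first
that $S$ is closed. If $\varepsilon_{0}$ is small, then
Theorem~\ref{thm:main:energy} provides an embedding $h$ homotopic to $f^{+}$
with $E(h)<\varepsilon_{1}$. For each $y\in S$, Proposition~\ref{prop:omitting}
gives a conformal embedding of $R^{+}$ that omits $y$. Its restriction to $R$ is
homotopic to $f$ and has a compact image not containing $y$.

If $S$ is bordered, take $p:S^{\circ}\to Y$ from Lemma~\ref{lem:closed_target}
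with $K=2$. For $y\in S^{\circ}$ the closed case gives a conformal embedding of
$R^{+}$ into $Y$ that omits $p(y)$. Its lift to $S^{\circ}$ maps $R$ onto a
compact set, which contains neither $y$ nor any point of the border of $S$.
\end{proof}

The following example shows that the covers cannot be dispensed with.

\begin{exmp}
\label{exmp:pants}
For small $t>0$ let $R_{t}$ be the Riemann sphere with the open disks of
spherical radius $t$ about $0$, $1$ and $\infty$ removed.

We claim that if $t$ is small enough, then every conformal embedding of $R_{t}$
into $\mathbb{C}\setminus\{0,1\}$ homotopic to the inclusion takes the value
$1/2$. Otherwise, by Montel's theorem, a sequence of such embeddings omitting
$1/2$, with $t\to 0$, converges locally uniformly on $\mathbb{C}\setminus\{0,1\}$.
The limit is not constant, because the image of a fixed pair of pants cannot lie
in a disk or a once-punctured disk. By Hurwitz's theorem the limit is injective
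and omits $0$, $1$, $\infty$ and $1/2$. This is impossible, since it is then the
restriction of a M\"{o}bius transformation.

Fix such a $t$, and let $f_{s}:R_{t}\to R_{s}$ be the inclusion, where $s<t$. By
the claim, $[f_{s}]$ is not loose. Every nontrivial simple loop on $R_{t}$ is
parallel to a border component. Suppose that a simple multicurve $\alpha$
contains $n_{i}$ loops parallel to the $i$-th component. Then
$\Ext_{R_{t}}(\alpha)\geqq c(t)\sum n_{i}^{2}$ for some $c(t)>0$. On the other
hand, three disjoint round annuli about $0$, $1$ and $\infty$ show that
$\Ext_{R_{s}}(\alpha)\leqq C\sum n_{i}^{2}/\log(1/s)$ for small $s$. Hence
$\SF[f_{s}]\to 0$ as $s\to 0$.
\end{exmp}

\begin{proof}[Proof of Theorem~\ref{thm:main:unlifted}]
If $S$ is closed and $\SF[f]<1$, then Proposition~\ref{prop:small_energy} with
$X=S$ and Proposition~\ref{prop:lower} give $\LSF[f]\leqq C_{S}\,\SF[f]$. This
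proves~(ii).

If $S$ is bordered and $\SF[f]<1/2$, take $Y$ and $f'$ from
Lemma~\ref{lem:closed_target} with $K=2$. Applying
Proposition~\ref{prop:small_energy} to $f'$ and lifting, we find $h$ homotopic
to $f$ with $E(h)\leqq C_{Y}\,\SF[f]$. Hence $\LSF[f]\leqq 3C_{Y}\,\SF[f]$ by
Proposition~\ref{prop:lower}, and $Y$ depends only on $S$.

In both cases~(i) now follows from Theorem~\ref{thm:main:loose}. Assertion~(iii)
is Example~\ref{exmp:pants}.
\end{proof}

\end{document}
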